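\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bsA}{{\boldsymbol{A}}}
\newcommand{\bsD}{{\boldsymbol{D}}}
\newcommand{\bsH}{{\boldsymbol{H}}}
\newcommand{\bsR}{{\boldsymbol{R}}}
\newcommand{\cB}{{\mathcal B}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ln}{Ln}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of a Non-Fredholm Index Formula]{On the Witten Index of a
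$(1+1)$-Dimensional Non-Fredholm Operator: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\bsD_\bsA = \frac{d}{dt} + \bsA$ in $L^2(\bbR^2)$ be associated with the family
$A(t) = -i\frac{d}{dx} + \theta(t)\phi$, which joins $A_- = -i\frac{d}{dx}$ to
$A_+ = A_- + \phi$, and let $\bsH_1 = \bsD_\bsA^*\bsD_\bsA^{}$,
$\bsH_2 = \bsD_\bsA^{}\bsD_\bsA^*$. Carey, Gesztesy, Levitina, Potapov, Sukochev, and
Zanin proved that the spectral shift functions $\xi(\lambda;\bsH_2,\bsH_1)$,
$\lambda>0$, and $\xi(\nu;A_+,A_-)$, $\nu\in\bbR$, as well as the Witten index of
$\bsD_\bsA$, all equal $\frac{1}{2\pi}\int_\bbR dx\,\phi(x)$. We give a short, direct
proof under the same hypotheses. It rests on the pointwise identity
\[
\big[(\bsH_2+\mu)^{-1}(\bsH_1+\mu)^{-1}\big](p,p) = \frac{1}{4\pi\mu},
\quad p\in\bbR^2, \; \mu>0,
\]
which follows from the product rule and the Sobolev embedding. The operators $\bsH_j$
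are not approximated, and neither scattering theory nor a trace formula linking the two
pairs is used.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction} \label{s1}

The subject of this note is the main theorem of Carey, Gesztesy, Levitina, Potapov,
Sukochev, and Zanin \cite{CGLPSZ16}, an index formula for a differential operator which
is not Fredholm. Its background is the study of model operators
\begin{equation}
\bsD_\bsA^{} = \frac{d}{dt} + \bsA, \quad
\bsH_1 = \bsD_\bsA^*\bsD_\bsA^{}, \quad \bsH_2 = \bsD_\bsA^{}\bsD_\bsA^*,   \label{1.1}
\end{equation}
where $(\bsA f)(t) = A(t)f(t)$ and the self-adjoint operators $A(t)$ have limits $A_\pm$
as $t\to\pm\infty$. For trace class perturbations of $A_-$, Pushnitski \cite{Pu08}
expressed the spectral shift function $\xi(\,\cdot\,;\bsH_2,\bsH_1)$ through
$\xi(\,\cdot\,;A_+,A_-)$. This was extended to relatively trace class perturbations in
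\cite{GLMST11}, and applied in \cite{CGPST17} to the resolvent regularized Witten index
of \cite{BGGSS87}, \cite{GS88},
\begin{equation}
W_r(\bsD_\bsA^{}) = \lim_{\lambda\uparrow 0}(-\lambda)
\tr\big((\bsH_1-\lambda)^{-1} - (\bsH_2-\lambda)^{-1}\big).    \label{1.2}
\end{equation}

The family $A(t) = -i\frac{d}{dx} + \theta(t)\phi$ lies outside the scope of these
results. In \cite{CGLPSZ16} it is replaced by pseudodifferential approximants to which
\cite{Pu08} applies, and the approximation is removed by means of trace norm limits,
modified determinants, and scattering theory. An abstract version of the approximation
argument appears in \cite{CGLS16}. Other routes lead through a trace formula relating
$(\bsH_2,\bsH_1)$ to the family $A(\cdot)$: see \cite{CGGLPSZ16} for matrix-valued $\phi$,
\cite{CLPS21} for higher dimensions, and the recent heat kernel proof of F\"urst and Kevo
\cite{FK26} for unbounded perturbations. These formulas are far more general than the
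example requires, and their proofs are long.

Our observation is that the example needs no such formula. The operators $\bsH_1,\bsH_2$
are the two components of a planar Pauli operator with magnetic field
$b = \theta'\phi$, and $\bsH_2-\bsH_1 = 2b$. The trace in \eqref{1.2} is therefore the
integral of $2b$ against the diagonal of a product of two resolvents. We show that
\emph{this diagonal is the same as for the free Laplacian} (Theorem \ref{t4.2}), so that
the trace can be read off.

Several ideas used here have earlier sources. That the regularized index of a planar
Dirac operator equals the flux for every $\lambda<0$ was shown, for a class of decaying
vector potentials, by Boll\'e, Gesztesy, Grosse, Schweiger, and Simon \cite{BGGSS87},
using scaling and topological invariance; see also \cite{An90}, and \cite{Fu24} for
higher dimensions. The mechanism behind Theorem \ref{t4.2}, in which a coordinate
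difference cancels the singularity of a Dirac Green's function and leaves a universal
constant, is familiar from point splitting computations of anomalies (cf.\
\cite{Sc62}). We are not aware of an earlier statement of the identity itself. In Section
\ref{s3}, the gauge transformation, the triangular kernels, and the factorization
\eqref{3.5} are taken from \cite{CGLPSZ16}. What we add there is one uniform estimate,
which replaces the scattering theory, the boundary values of resolvents, and the
continuity theorem for spectral shift functions used in that paper.

\section{The Method of Proof and Statement of Results} \label{s2}

$\mathbf{I}$. {\bf The model}. Our assumptions are exactly those of
\cite[Hypothesis~4.1]{CGLPSZ16}.

\begin{hypothesis} \label{h2.1}
Let $\phi,\theta\in AC_{\loc}(\bbR)\cap L^\infty(\bbR)$ be real-valued, with
\[
\phi',\theta'\in L^\infty(\bbR), \quad \phi,\theta'\in L^1(\bbR), \quad
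\lim_{t\to-\infty}\theta(t)=0, \quad \lim_{t\to\infty}\theta(t)=1.
\]
\end{hypothesis}

We consider
\begin{align}
& A_- = -i\frac{d}{dx}, \quad A_+ = A_- + \phi, \quad \dom(A_\pm) = W^{1,2}(\bbR),   \\
& \bsD_\bsA^{} = \frac{\partial}{\partial t} - i\frac{\partial}{\partial x}
+ \theta(t)\phi(x), \quad \dom(\bsD_\bsA^{}) = W^{1,2}(\bbR^2),
\end{align}
define $\bsH_1,\bsH_2$ by \eqref{1.1}, and abbreviate
\begin{equation}
c_0 = \frac{1}{2\pi}\int_\bbR dx\,\phi(x).
\end{equation}

$\mathbf{II}$. {\bf Normalizations}. A spectral shift function is determined only up to
an additive constant (Theorem \ref{tA.1}), and we fix the constants as in
\cite{CGLPSZ16}. For the pair $(\bsH_2,\bsH_1)$ we require
$\xi(\lambda;\bsH_2,\bsH_1)=0$ for $\lambda<0$. For the pair $(A_+,A_-)$ we introduce
\begin{equation}
A_{+,n} = A_- + \chi_n(A_-)\,\phi\,\chi_n(A_-), \quad
\chi_n(\nu) = n(\nu^2+n^2)^{-1/2}, \quad n\in[1,\infty).    \label{2.4}
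\end{equation}
The perturbation in \eqref{2.4} is trace class, so there is a unique integrable spectral
shift function $\xi(\,\cdot\,;A_{+,n},A_-)$. One then requires
\begin{equation}
\xi(\,\cdot\,;A_+,A_-) = \lim_{n\to\infty}\xi(\,\cdot\,;A_{+,n},A_-)
\, \text{ in } \, L^1\big(\bbR;(\nu^2+1)^{-1}d\nu\big).    \label{2.5}
\end{equation}
(Real values of $n$ cover the whole path used in \cite[Sect.~3]{CGLPSZ16}, whose
parameter is $s=1-n^{-2}$.) It is part of the theorem that this requirement can be met.

$\mathbf{III}$. {\bf The main result}. The following statement comprises Theorems 5.1
and 6.3 of \cite{CGLPSZ16} and the formulas in part IV of its Section 2.

\begin{theorem} \label{t2.2}
Assume Hypothesis \ref{h2.1}. \\
$(i)$ The pairs $(A_+,A_-)$ and $(\bsH_2,\bsH_1)$ have trace class resolvent differences.
The limit in \eqref{2.5} exists and is a spectral shift function for $(A_+,A_-)$, and
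\begin{equation}
\xi(\lambda;\bsH_2,\bsH_1) = \xi(\nu;A_+,A_-) = c_0
\, \text{ for a.e.\ $\lambda>0$ and a.e.\ $\nu\in\bbR$.}    \label{2.6}
\end{equation}
$(ii)$ One has
\begin{align}
& \int_0^\infty \frac{\xi(\lambda;\bsH_2,\bsH_1)\,d\lambda}{(\lambda-z)^2}
= \frac12\int_\bbR \frac{\xi(\nu;A_+,A_-)\,d\nu}{(\nu^2-z)^{3/2}},
\quad z\in\bbC\backslash[0,\infty),    \label{2.7} \\
& \xi(\lambda;\bsH_2,\bsH_1) = \frac1\pi\int_{-\lambda^{1/2}}^{\lambda^{1/2}}
\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\lambda-\nu^2)^{1/2}}
\, \text{ for a.e.\ $\lambda>0$.}    \label{2.8}
\end{align}
$(iii)$ The Witten index \eqref{1.2} exists and, for the constant representatives in
\eqref{2.6},
\begin{equation}
W_r(\bsD_\bsA^{}) = \xi(0_+;\bsH_2,\bsH_1) = \xi(0;A_+,A_-)
= \frac{1}{2\pi}\int_\bbR dx\,\phi(x).    \label{2.9}
\end{equation}
\end{theorem}

$\mathbf{IV}$. {\bf Plan of the paper}. The two spectral shift functions are computed
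independently of each other. Section \ref{s3} treats $(A_+,A_-)$. Section \ref{s4} proves
the Green's function identity, and Section \ref{s5} integrates it to obtain
$\xi(\,\cdot\,;\bsH_2,\bsH_1)$. Section \ref{s6} completes the proof of Theorem
\ref{t2.2}. Apart from basic facts on Sobolev spaces, we rely only on the textbook
results stated in Appendix \ref{sA}.

$\mathbf{V}$. {\bf Notation}. Scalar products are linear in the second entry. We write
$\cB_1$ and $\cB_2$ for the trace class and the Hilbert--Schmidt class, $\|\cdot\|_p$ for
the $L^p$-norm, and $\bbC_+$ for the open upper half-plane. Functions and scalars are
identified with the corresponding multiplication operators.

\section{The Spectral Shift Function $\xi(\,\cdot\,;A_+,A_-)$ and Its Approximants}
\label{s3}

In this section we only use that $\phi\in L^1(\bbR)\cap L^\infty(\bbR)$ is real-valued.
Factor $\phi=\phi_1\phi_2$, with $\phi_1=\sgn(\phi)|\phi|^{1/2}$ and
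$\phi_2=|\phi|^{1/2}$, and put $r_\pm(z)=(A_\pm-z)^{-1}$. For $z\in\bbC_+$, the operator
$r_-(z)$ is convolution with
\begin{equation}
k_z(x) = \begin{cases} ie^{izx}, & x>0, \\ 0, & x<0. \end{cases}    \label{3.1}
\end{equation}

\begin{lemma} \label{l3.1}
For $z\in\bbC\backslash\bbR$, the operator $r_+(z)-r_-(z)$ is trace class and has trace
zero. Hence the spectral shift functions for $(A_+,A_-)$ are precisely the real
constants.
\end{lemma}
\begin{proof}
Taking adjoints, we may assume $z\in\bbC_+$. One has $A_+=UA_-U^{-1}$ with
$U(x)=\exp\big(-i\int_0^x dy\,\phi(y)\big)$. By \eqref{3.1}, both factors in
\[
r_+(z)-r_-(z) = -[r_+(z)\phi_1]\,[\phi_2r_-(z)]
\]
therefore have square integrable kernels which vanish for $x<y$. Their product is trace
class, with trace zero by \eqref{A.3}. Since $\int_\bbR d\nu\,(\nu-z)^{-2}=0$, the last
assertion follows from Theorem \ref{tA.1}\,$(i)$.
\end{proof}

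It remains to see which constant is selected by \eqref{2.5}.

\begin{lemma} \label{l3.2}
There is a constant $C$, depending only on $\phi$, such that for all large $n$,
\begin{equation}
\bigg|\xi(\nu;A_{+,n},A_-) - \frac{c_0\,n^2}{n^2+\nu^2}\bigg| \leq Cn^{-1/2}
\, \text{ for a.e.\ $\nu\in\bbR$.}    \label{3.2}
\end{equation}
In particular, the limit in \eqref{2.5} exists and equals $c_0$.
\end{lemma}
\begin{proof}
Since $\phi_j,\chi_n\in L^2(\bbR)$, the operators $\chi_n(A_-)\phi_1$ and
$\phi_2\chi_n(A_-)$ are Hilbert--Schmidt, and their product $B_n=A_{+,n}-A_-$ is trace
class. For $z\in\bbC_+$ put
\[
K = K_n(z) = [\phi_2\chi_n(A_-)r_-(z)]\,[\chi_n(A_-)\phi_1] \in \cB_1.
\]
As $\chi_n(A_-)^2$ is convolution with $\rho_n(x)=\frac n2e^{-n|x|}$, the kernel of $K$
is $\phi_2(x)(\rho_n*k_z)(x-y)\phi_1(y)$. By \eqref{3.1},
\begin{equation}
|(\rho_n*k_z)(x)| \leq \int_{-\infty}^x dy\,\rho_n(y) \leq
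\begin{cases} 1, & x\geq0, \\ \frac12e^{-n|x|}, & x<0, \end{cases}    \label{3.3}
\end{equation}
and by \eqref{A.3},
\begin{equation}
\tr(K) = (\rho_n*k_z)(0)\int_\bbR dx\,\phi(x) = \frac{i\pi c_0n}{n-iz}.   \label{3.4}
\end{equation}
Moreover, Theorem \ref{tA.2}\,$(i)$ gives
\begin{equation}
\det(I+B_nr_-(z)) = \det(I+K) = e^{\tr(K)}\,{\det}_2(I+K).    \label{3.5}
\end{equation}

Let $L$ be obtained from $K$ by setting its kernel equal to zero for $x<y$. Then
\eqref{3.3} yields
\[
\|K\|_{\cB_2},\,\|L\|_{\cB_2} \leq \|\phi\|_1, \quad
\|K-L\|_{\cB_2}^2 \leq \|\phi\|_1\|\phi\|_\infty/(8n).
\]
Since $L$ is triangular, the kernel of $L^m$ is bounded by
$\phi_2(x)\phi_2(y)\|\phi\|_1^{m-1}/(m-1)!$. Thus $L$ has spectral radius zero, and
${\det}_2(I+L)=1$. Now \eqref{A.4} shows that
\begin{equation}
|{\det}_2(I+K_n(z))-1| \leq Cn^{-1/2}, \quad z\in\bbC_+,    \label{3.6}
\end{equation}
with $C$ depending only on $\phi$.

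Suppose that $Cn^{-1/2}\leq1/2$, and let $\Ln$ be the principal logarithm. By
\eqref{3.4}--\eqref{3.6}, the function $\tr(K_n(z))+\Ln({\det}_2(I+K_n(z)))$ is an
analytic logarithm of $\det(I+B_nr_-(z))$ on $\bbC_+$. It tends to zero as
$\Im(z)\to\infty$, because this determinant tends to $1$ and $\tr(K_n(z))\to0$. Hence it
is the branch which occurs in \eqref{A.2}. As $z\to\nu\in\bbR$, the imaginary part of its
first term tends to $\pi c_0n^2/(n^2+\nu^2)$, while its second term has modulus at most
$2Cn^{-1/2}$. This proves \eqref{3.2}, and dominated convergence gives the last claim.
\end{proof}

\section{A Green's Function Identity in the Plane} \label{s4}

From here on the product structure of $\theta(t)\phi(x)$ is irrelevant, so we assume
less.

\begin{hypothesis} \label{h4.1}
Let $V\colon\bbR^2\to\bbR$ be bounded and Lipschitz continuous, and put
$b=\partial_tV$.
\end{hypothesis}

Let $\tau=\partial_t-i\partial_x$ and $\tau^+=-\partial_t-i\partial_x$. The symbols of
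these expressions are complex conjugate, and their modulus is the length of the frequency
vector. By the Fourier transform and the boundedness of $V$,
\[
\bsD=\tau+V \, \text{ and } \, \bsD^*=\tau^++V
\]
are therefore closed and mutually adjoint on the domain $W^{1,2}(\bbR^2)$. Multiplication
by $V$ is bounded on $W^{1,2}(\bbR^2)$, so for $u$ in this space one also obtains
\begin{equation}
\bsD u\in W^{1,2}(\bbR^2) \iff u\in W^{2,2}(\bbR^2)
\iff \bsD^*u\in W^{1,2}(\bbR^2).    \label{4.1}
\end{equation}
Hence the nonnegative self-adjoint operators $\bsH_1=\bsD^*\bsD$ and $\bsH_2=\bsD\bsD^*$
both have domain $W^{2,2}(\bbR^2)$, and on it
\begin{equation}
\bsH_2-\bsH_1 = (\tau V)-(\tau^+V) = 2b.    \label{4.2}
\end{equation}

Fix $\mu>0$ and put $\bsR_j=(\bsH_j+\mu)^{-1}$, $j=1,2$. By the closed graph theorem,
$\bsR_j$ maps $L^2(\bbR^2)$ boundedly into $W^{2,2}(\bbR^2)$, which embeds into the
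bounded continuous functions. The Riesz representation theorem thus provides Green's
functions $g_{j,p}\in L^2(\bbR^2)$, $p\in\bbR^2$, with
\begin{equation}
(\bsR_jf)(p)=(g_{j,p},f), \quad f\in L^2(\bbR^2), \qquad
\sup_{p\in\bbR^2}\|g_{j,p}\|_2<\infty.    \label{4.3}
\end{equation}
Equivalently,
\begin{equation}
(g_{j,p},(\bsH_j+\mu)w)=w(p), \quad w\in W^{2,2}(\bbR^2).    \label{4.4}
\end{equation}
The number $(g_{2,p},g_{1,p})$ is the value at $(p,p)$ of the kernel of $\bsR_2\bsR_1$.

\begin{theorem} \label{t4.2}
Assume Hypothesis \ref{h4.1}. Then for all $\mu>0$ and $p\in\bbR^2$,
\begin{equation}
(g_{2,p},g_{1,p}) = \frac{1}{4\pi\mu}.    \label{4.5}
\end{equation}
\end{theorem}
\begin{proof}
Translating $V$, we may take $p=0$, and we write $g_j=g_{j,0}$. The complex coordinate
$\zeta=t+ix$ satisfies
\begin{equation}
\tau\zeta=2, \quad \tau^+\zeta=0, \quad \tau^+|\zeta|^2=-2\zeta.    \label{4.6}
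\end{equation}

\emph{Step 1.} We claim that
\begin{equation}
2\mu\,(g_2,\bsR_1f) = (g_2,\bsD(\zeta f)), \quad f\in C_0^\infty(\bbR^2).   \label{4.7}
\end{equation}
Put $u=\bsR_1f$ and $v=\bsD u$. Then $\bsD^*v=f-\mu u$, so $v\in W^{2,2}(\bbR^2)$ by
\eqref{4.1}. For $\eta\in C_0^\infty(\bbR^2)$ the product rule gives
\[
\bsD^*(\eta v)=\eta f-\mu\eta u+(\tau^+\eta)v, \qquad
\bsD(\eta u)=\eta v+(\tau\eta)u.
\]
Applying $\bsD$ to the first equation and inserting the second, we find
\begin{equation}
(\bsH_2+\mu)(\eta v) = \bsD(\eta f)-\mu(\tau\eta)u+\bsD\big((\tau^+\eta)v\big).
\label{4.8}
\end{equation}
Choose $\eta_1\in C_0^\infty(\bbR^2)$ equal to $\zeta$ on the unit disk, and take
$\eta=\eta_k=k\,\eta_1(\cdot/k)$, $k\in\bbN$. Since $\eta_k(0)=0$, the left-hand side of
\eqref{4.8} is orthogonal to $g_2$ by \eqref{4.4}. The first and second derivatives of
$\eta_k$ are bounded uniformly in $k$, and $\eta_k=\zeta$ on the disk of radius $k$. By
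\eqref{4.6} and dominated convergence, the right-hand side of \eqref{4.8} therefore tends
to $\bsD(\zeta f)-2\mu u$ in $L^2(\bbR^2)$ as $k\to\infty$. This proves \eqref{4.7}.

\emph{Step 2.} We let $f$ concentrate at the origin. Fix a real-valued
$\psi\in C^\infty(\bbR)$ with $\psi(0)=1$ and $\psi=0$ on $[1,\infty)$. For $0<\eps\leq1$
put
\[
h_\eps=\psi\big(|\zeta|^2/\eps^2\big), \qquad
f_\eps=-\frac{1}{\pi\eps^2}\,\psi'\big(|\zeta|^2/\eps^2\big).
\]
Then $f_\eps=\eps^{-2}f_1(\cdot/\eps)$ is an approximate identity, because $f_1$ has
integral $-\int_0^\infty ds\,\psi'(s)=1$. By \eqref{4.6},
$2\pi\zeta f_\eps=\tau^+h_\eps=\bsD^*h_\eps-Vh_\eps$, and so
\[
2\pi\bsD(\zeta f_\eps)=(\bsH_2+\mu)h_\eps-w_\eps, \quad \text{where } \,
w_\eps=\mu h_\eps+\bsD(Vh_\eps).
\]
Inserting this into \eqref{4.7}, and using \eqref{4.4} with $h_\eps(0)=1$, we obtain
\begin{equation}
4\pi\mu\,(\bsR_1g_2,f_\eps) = 1-(g_2,w_\eps).    \label{4.9}
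\end{equation}
In two dimensions $\|\nabla h_\eps\|_2$ does not depend on $\eps$, and
$\|h_\eps\|_2=\eps\|h_1\|_2$. Hence the functions $w_\eps$ are bounded in $L^2(\bbR^2)$.
They vanish outside the disk of radius $\eps$, so $(g_2,w_\eps)\to0$ as
$\eps\downarrow0$ by the Cauchy--Schwarz inequality. Finally, $\bsR_1g_2$ is continuous,
so by \eqref{4.3},
\[
\lim_{\eps\downarrow0}\,(\bsR_1g_2,f_\eps)=\overline{(\bsR_1g_2)(0)}=(g_2,g_1).
\]
Thus \eqref{4.9} becomes \eqref{4.5} in the limit.
\end{proof}

\begin{remark} \label{r4.3}
One can picture the proof as follows. Step 1 is a form of the commutator relation
$[\bsD\bsR_1,\zeta]=2\mu\bsR_2\bsR_1$. The kernel of $\bsD\bsR_1$ has a Cauchy
singularity on the diagonal, and the commutator extracts its residue. Step 2 shows that
this residue does not depend on $V$. \hfill $\Diamond$
\end{remark}

\section{The Evaluation of $\xi(\,\cdot\,;\bsH_2,\bsH_1)$} \label{s5}

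We now integrate \eqref{4.5} against the magnetic field.

\begin{theorem} \label{t5.1}
Assume Hypothesis \ref{h4.1} and $b\in L^1(\bbR^2)$, and put
$F=\frac{1}{2\pi}\int_{\bbR^2}dp\,b(p)$. Then the resolvent difference of $\bsH_2$ and
$\bsH_1$ is trace class,
\begin{equation}
\tr\big((\bsH_2-z)^{-1}-(\bsH_1-z)^{-1}\big)=F/z, \quad
z\in\bbC\backslash[0,\infty),    \label{5.1}
\end{equation}
and $\xi(\lambda;\bsH_2,\bsH_1)=F$ for a.e.\ $\lambda>0$.
\end{theorem}
\begin{proof}
Let $\mu>0$, and let $\{e_k\}_{k\in\bbN}$ be an orthonormal basis of $L^2(\bbR^2)$. By
\eqref{4.3} and Parseval's identity,
\[
\sum_{k\in\bbN}\big\||b|^{1/2}\bsR_je_k\big\|_2^2
=\int_{\bbR^2}dp\,|b(p)|\,\|g_{j,p}\|_2^2<\infty, \quad j=1,2.
\]
Thus $|b|^{1/2}\bsR_j\in\cB_2$, and \eqref{4.2} gives
$\bsR_1-\bsR_2=2\bsR_1b\bsR_2\in\cB_1$. The same bound and the Cauchy--Schwarz inequality
allow us to interchange sum and integral in
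\[
\tr(\bsR_1-\bsR_2)=2\sum_{k\in\bbN}(\bsR_1e_k,b\bsR_2e_k)
=2\int_{\bbR^2}dp\,b(p)\,(g_{2,p},g_{1,p})=\frac{F}{\mu},
\]
the last equality being Theorem \ref{t4.2}. This is \eqref{5.1} for $z<0$. It extends to
$\bbC\backslash[0,\infty)$ since both sides are analytic there (Theorem
\ref{tA.1}\,$(ii)$). Finally, $F/z=-\int_0^\infty F\,(\lambda-z)^{-2}d\lambda$. So the
function which equals $F$ on $(0,\infty)$ and zero on $(-\infty,0)$ satisfies
\eqref{A.1}, and it is the normalized spectral shift function by Theorem
\ref{tA.1}\,$(ii)$.
\end{proof}

\section{The Witten Index} \label{s6}

We return to the model of Section \ref{s2}.

\begin{proof}[Proof of Theorem \ref{t2.2}]
Under Hypothesis \ref{h2.1}, the function $V(t,x)=\theta(t)\phi(x)$ is bounded and
Lipschitz, $b=\theta'\phi$ is integrable, and $F=c_0$. Since $\bsD=\bsD_\bsA^{}$, part
$(i)$ follows from Lemmas \ref{l3.1}, \ref{l3.2} and Theorem \ref{t5.1}. By \eqref{2.6},
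both sides of \eqref{2.7} equal $-c_0/z$ and both sides of \eqref{2.8} equal $c_0$, which
proves $(ii)$. By \eqref{5.1},
\[
(-\lambda)\tr\big((\bsH_1-\lambda)^{-1}-(\bsH_2-\lambda)^{-1}\big)=c_0
\, \text{ for every $\lambda<0$.}
\]
Hence $W_r(\bsD_\bsA^{})=c_0$, and together with \eqref{2.6} this proves $(iii)$.
\end{proof}

\appendix
\section{Standard Facts on Spectral Shift Functions and Determinants} \label{sA}

The first theorem is due to M.~G.~Krein; see \cite[Sects.~8.2, 8.7, 8.9]{Ya92}.

\begin{theorem} \label{tA.1}
Let $S_1,S_2$ be self-adjoint operators whose resolvent difference is trace class at one,
and hence at every, common point of their resolvent sets. \\
$(i)$ There is a real-valued $\xi\in L^1\big(\bbR;(\nu^2+1)^{-1}d\nu\big)$ such that
\begin{equation}
\tr\big((S_2-z)^{-1}-(S_1-z)^{-1}\big)=-\int_\bbR\frac{\xi(\nu)\,d\nu}{(\nu-z)^2},
\quad z\in\bbC\backslash\bbR.    \label{A.1}
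\end{equation}
These properties determine $\xi$ up to an additive real constant. Any such $\xi$ is
called a spectral shift function for $(S_2,S_1)$. \\
$(ii)$ If $S_1,S_2\geq0$, exactly one spectral shift function vanishes on $(-\infty,0)$.
For this choice \eqref{A.1} holds on $\bbC\backslash[0,\infty)$, where both sides are
analytic. \\
$(iii)$ If $S_2=S_1+B$ with $B\in\cB_1$, then $\Delta(z)=\det\big(I+B(S_1-z)^{-1}\big)$
is analytic and zero-free on $\bbC_+$ and tends to $1$ as $\Im(z)\to\infty$. There is
exactly one integrable spectral shift function, namely,
\begin{equation}
\xi(\nu;S_2,S_1)=\pi^{-1}\lim_{\eps\downarrow0}\Im\big(\ln(\Delta(\nu+i\eps))\big)
\, \text{ for a.e.\ $\nu\in\bbR$,}    \label{A.2}
\end{equation}
where the branch is fixed by $\ln(\Delta(z))\to0$ as $\Im(z)\to\infty$.
\end{theorem}

The remaining facts can be found in \cite[Chs.~2, 3, 9]{Si05}. An operator in $L^2(\bbR)$
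is Hilbert--Schmidt if and only if it has a square integrable kernel, and for two such
operators,
\begin{equation}
\tr(ST)=\int_{\bbR^2}dx\,dy\,S(x,y)\,T(y,x).    \label{A.3}
\end{equation}
For $T\in\cB_2$, the modified determinant is
${\det}_2(I+T)=\prod_j(1+\lambda_j)e^{-\lambda_j}$, the product being taken over the
nonzero eigenvalues of $T$ with their algebraic multiplicities.

\begin{theorem} \label{tA.2}
Let $S,T\in\cB_2$. \\
$(i)$ One has $\det(I+ST)=\det(I+TS)$. If $T\in\cB_1$, then
$\det(I+T)=e^{\tr(T)}{\det}_2(I+T)$. \\
$(ii)$ There is an absolute constant $\Gamma$ such that
\begin{equation}
|{\det}_2(I+S)-{\det}_2(I+T)| \leq \|S-T\|_{\cB_2}\,
e^{\Gamma(\|S\|_{\cB_2}+\|T\|_{\cB_2}+1)^2}.    \label{A.4}
\end{equation}
\end{theorem}

\end{document}
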